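\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\LARGE\bf Classification of Integrable Klein-Gordon Type Dimers with Polynomial Potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
A Hamiltonian oscillator dimer consists of two coupled oscillators, one amplified and the other damped at the same nonzero rate. We find all nonlinear $PT$-symmetric dimers of this kind that have a polynomial potential and a second constant of motion rational in the coordinates and velocities. Neither the degree of the potential nor the order of the constant is restricted. Exactly three families occur, and each has a constant linear in the velocities. The same proof shows that a real polynomial potential of degree at least three, for a particle in the plane in a uniform magnetic field, is rationally integrable only if it is invariant under rotations or translations.

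\section{Introduction}

Systems with parity-time ($PT$) symmetry \cite{ben} can combine gain and loss and still behave in many ways like conservative ones. Their simplest building block is the dimer, which may be of Schr\"odinger type or of oscillator (Klein-Gordon) type. Schr\"odinger dimers have a phase symmetry, and large families of them are integrable \cite{bpd,ks}. Oscillator dimers have no such symmetry in general. They can be Hamiltonian \cite{bg}, but a second constant of motion is much harder to find.

Khare and Saxena \cite{ks} constructed integrable oscillator dimers of every even order, with potentials that depend on the product of the two amplitudes. Ghosh and Sinha \cite{gs} gave solvable models with rotationally or translationally invariant potentials; see also the review \cite{gh}. These are sufficient conditions, and they lead to two questions. Do the models of \cite{ks} become integrable at other parameter values, perhaps with a constant of high order? More generally, what are all the integrable oscillator dimers? Without gain and loss there are many integrable polynomial potentials with quadratic or quartic constants \cite{hie}, so one might expect a long list.

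After a complex linear change of variables, the dimer becomes a particle in a uniform magnetic field, or in a rotating frame. For that problem, constants of first and second order were studied in \cite{dgrw,mw}. Obstructions valid at every order were obtained by Combot, Maciejewski and Przybylska \cite{cmp} for the generalized Hill problem, and recently by Szumi\'nski and Maciejewski \cite{sm} for sums of two homogeneous potentials. These obstructions require an additional Kepler term. As pointed out in \cite{sm}, without that term their method lacks a suitable particular solution. We know of no earlier classification for polynomial potentials.

In this paper we answer both questions for polynomial potentials of every degree and rational constants of every order. In place of a particular solution we use a straight-line motion that exists only in the limit of infinite energy, and we expand about it far enough to see the gain and loss. Comparison with the time-reversed dimer separates their effect from that of the lower terms of the potential. We borrow several ideas: scaling to the leading homogeneous part \cite{hie}, leading terms of first integrals \cite{zig}, the hypergeometric variational equation \cite{yos,mr}, a residue relation among Darboux points \cite{mp}, and the use of small eigenvalues \cite{com}. No classification of integrable homogeneous potentials is needed.

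\section{Integrable Oscillator Type Dimers}

We consider the equations
\begin{equation}\label{dimer}
\ddot u=\gamma\dot u-V_v,\qquad \ddot v=-\gamma\dot v-V_u,\qquad \gamma\neq0,
\end{equation}
where $V(u,v)$ is a polynomial of degree $N\ge3$. Complex coefficients are allowed, and $V_j$ denotes the homogeneous part of degree $j$. With the momenta $p_u=\dot v+\gamma v/2$ and $p_v=\dot u-\gamma u/2$, the Hamiltonian is
\[
H=\dot u\dot v+V .
\]
The dimer is $PT$-symmetric, that is, invariant under $u\leftrightarrow v$, $t\to-t$, when $V(u,v)=V(v,u)$. We call it \emph{integrable} if it has a constant of motion that is rational in $u,v,\dot u,\dot v$ and functionally independent of $H$.

As a first example, take the quartic potential \cite{gs}
\begin{equation}\label{quartic}
V=uv+a_1(u^2+v^2)+a_2(u^3v+uv^3)+a_3u^2v^2+a_4(u^4+v^4).
\end{equation}
If $a_1=a_2=a_4=0$, then $u\dot v-v\dot u+\gamma uv$ is conserved \cite{ks}. If $(a_1,a_2,a_3,a_4)=(\pm\frac12,\pm4a,6a,a)$, then $V$ depends only on $u\pm v$, and $\dot u\mp\dot v-\gamma(u\pm v)$ is conserved. We shall see that no other nonlinear dimer of the form (\ref{quartic}) is integrable. In particular, the model of \cite{bg}, with $a_3=a_4=0$, is not.

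The general statement needs less than $PT$-symmetry. Call $V$ \emph{balanced} if $V_N$ is a multiple of $(uv)^{N/2}$, or if $V_N$ contains both a monomial $u^iv^j$ with $i>j$ and one with $i<j$. Every $PT$-symmetric potential is balanced.

\begin{theorem}\label{main}
Let $\gamma\ne0$ and let $V$ be a balanced polynomial of degree $N\ge3$. The dimer (\ref{dimer}) is integrable if and only if
\begin{equation}\label{forms}
V=f\big((u-u_0)(v-v_0)\big)\qquad\text{or}\qquad V=f(pu+qv)
\end{equation}
for a polynomial $f$ and constants $u_0,v_0$ or $p,q$.
\end{theorem}

Sufficiency is the known part \cite{ks,gs}. Differentiation shows that the respective constants are
\[
(u-u_0)\dot v-(v-v_0)\dot u+\gamma(u-u_0)(v-v_0),\qquad p\dot u-q\dot v-\gamma(pu+qv).
\]
Necessity is proved in Sections 3--5. We first draw the consequences.

\begin{corollary}\label{pt}
A $PT$-symmetric dimer (\ref{dimer}) of degree $N\ge3$ is integrable if and only if $V$ has one of the forms
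\[
f\big((u-c)(v-c)\big),\qquad f(u+v),\qquad f\big((u-v)^2\big).
\]
In particular, the Khare--Saxena dimer
\[
V=uv-\frac{k}{2}(u^2+v^2)-\frac{\alpha}{2n+2}\,(u^{2n+2}+v^{2n+2})-\frac{\beta}{n+1}\,(uv)^{n+1},
\]
with $n\ge1$ and $(\alpha,\beta)\ne(0,0)$, is integrable if and only if $k=\alpha=0$.
\end{corollary}

\begin{proof}
In the first case of (\ref{forms}), symmetry of $V_{N-1}$ gives $u_0=v_0$. In the second, symmetry of $V_N$ gives $p=\pm q$, and $f$ must be even if $p=-q$. For the Khare--Saxena dimer, $V_N$ has no term $u^{N-1}v$, so it is not a multiple of $(u\pm v)^N$. Also $V_{N-1}=0$, which forces $c=0$. Thus $V$ must be a function of $uv$.
\end{proof}

The claim about (\ref{quartic}) follows in the same way. Now put $u=(x+iy)/\sqrt2$, $v=(x-iy)/\sqrt2$ and $b=i\gamma$. Then (\ref{dimer}) becomes
\begin{equation}\label{mag}
\ddot x=b\dot y-V_x,\qquad \ddot y=-b\dot x-V_y,\qquad H=\tfrac12(\dot x^2+\dot y^2)+V .
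\end{equation}
For real $b$ this describes a charge in a uniform magnetic field. It also describes motion in a frame rotating with angular velocity $b/2$, with the centrifugal term included in $V$. A potential that is real for real $x,y$ is balanced, so we obtain the following.

\begin{corollary}\label{real}
Let $b\neq0$ and let $V(x,y)$ be a real polynomial of degree at least three. Then (\ref{mag}) is integrable if and only if $V$ is a function of the distance to a point or of a single linear coordinate.
\end{corollary}

These results also cover every constant $\sum_jF_j(\mathbf q,\dot{\mathbf q})$ that is polynomial in the velocities, with coefficients merely smooth on a connected open set of the $\mathbf q$-plane. Here $F_j$ is homogeneous of degree $j$ in $\dot{\mathbf q}$. Indeed, conservation expresses $(\dot{\mathbf q}\cdot\nabla)F_j$ through $F_{j+1}$ and $F_{j+2}$. If these are polynomials, then $(\mathbf e\cdot\nabla)^MF_j(\cdot,\mathbf e)=0$ for some $M$ and all vectors $\mathbf e$. By interpolation, each coefficient of $F_j$ is annihilated by $\prod_i(\mathbf e_i\cdot\nabla)^M$ for any $j+1$ pairwise non-parallel vectors $\mathbf e_i$. Two coprime binary forms generate all forms of high degree, so this coefficient is a polynomial too.

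\section{High Energy Expansion Along an Axis}

From now on we work with (\ref{mag}) over $\C$. Its form is preserved by translations, by complex rotations and by rescaling time. Time reversal shows that \emph{if (\ref{mag}) is integrable for $b$, it is integrable for $-b$.}

Let $U(\vartheta)=V_N(\cos\vartheta,\sin\vartheta)$. An \emph{axis} (a Darboux direction) is a complex $\vartheta$ with $U\ne0$ and $U_\vartheta=0$. Its \emph{eigenvalue} is $\la=1+U_{\vartheta\vartheta}/(NU)$. The next lemma is a form of the residue relation of \cite{mp}.

\begin{lemma}\label{axis}
A balanced potential has an axis with $\operatorname{Re}\la\le1$.
\end{lemma}

\begin{proof}
If $U$ is constant, every direction is an axis with $\la=1$. Otherwise $U$ is a Laurent polynomial in $\zeta=e^{i\vartheta}$ with extreme exponents $-n_1<0<n_2$. Suppose no axis has $\la=1$. The form $U\,d\zeta/(\zeta^2U_\zeta)$ has residues $-1/n_1$ at $0$ and $-1/n_2$ at $\infty$. It is regular at the zeros of $U$. Its other poles are the axes, with residues $1/(N(1-\la))$. Hence
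\[
\sum_{\rm axes}\frac1{1-\la}=\frac N{n_1}+\frac N{n_2}>0,
\]
and some axis has $\operatorname{Re}\la<1$.
\end{proof}

Fix such an axis. After a rotation and a rescaling of time,
\begin{equation}\label{norm}
V_N=\frac{x^N}{N}+\frac\la2\,x^{N-2}y^2+O(y^3).
\end{equation}
Motion along the axis in the potential $V_N$ is described by the differential field
\[
\F=\C(X,P),\qquad P^2=\frac2N(1-X^N),\qquad X'=P,\qquad P'=-X^{N-1}.
\]
The derivation is a nowhere vanishing vector field on this smooth affine curve. So it raises the order of every pole on the affine curve by one. Functions without such poles form the ring $\C[X]\oplus P\,\C[X]$.

Let $\ep$ be a formal parameter, and put
\begin{equation}\label{scale}
x=\ep^{-2}X,\qquad y=\ep^{-2}\eta,\qquad \dot x=\ep^{-N}P/S,\qquad \dot y=\ep^{-N}\xi,
\end{equation}
where
\[
V^\ep(X,\eta)=\ep^{2N}V(\ep^{-2}X,\ep^{-2}\eta),\qquad
S=\Big(\frac{2/N-2V^\ep-\xi^2}{P^2}\Big)^{-1/2}.
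\]
Here $S=1+\cdots$ is a power series in $\eta,\xi,\ep$ over $\F$, chosen so that $H=\ep^{-2N}/N$. Letting the prime denote $\ep^{N-2}S\,d/dt$, we have $X'=P$ and
\begin{equation}\label{red}
\eta'=S\xi,\qquad \xi'=-b\,\ep^{N-2}P-S\,V^\ep_\eta .
\end{equation}
Note that $b$ appears in only one term. At $\ep=0$, the linearization about $\eta=\xi=0$ is
\begin{equation}\label{nve}
\eta''+\la X^{N-2}\eta=0 .
\end{equation}

Let $m\ge1$, and suppose that $\eta_*,\xi_*\in\ep\F[\ep]$ solve (\ref{red}) modulo $\ep^m$. Substitute
\begin{equation}\label{blow}
\eta=\eta_*+\ep^mw_1,\qquad \xi=\xi_*+\ep^mw_2,
\end{equation}
and set $K=\F(w_1,w_2)$. Then (\ref{red}) defines a derivation $D=D_0+\ep D_1+\cdots$ of $K[[\ep]]$ that extends the derivation of $\F$ and has $D\ep=0$.

\begin{lemma}\label{pert}
Suppose that (\ref{mag}) is integrable.

(a) There is $F_0\in K\setminus\C$ with $D_0F_0=0$.

(b) If the field of constants of $D_0$ is $\C(Q)$, there is $\hat Q=Q+O(\ep)$ in $K[[\ep]]$ with $D\hat Q=0$.

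(c) In the situation of (b), let $\hat I=Q+O(\ep)$ satisfy $D\hat I=\ep^sg+O(\ep^{s+1})$, with $s\ge1$ and $g\in K$. Then $g\in D_0K$.
\end{lemma}

\begin{proof}
Under (\ref{scale}) and (\ref{blow}), the images of $x,y,\dot y,H$ are algebraically independent, because $\ep,X,w_1,w_2$ are algebraic over them. Hence $\C(x,y,\dot x,\dot y)$ embeds in $K((\ep))$. On this subfield $D=\ep^{N-2}S\,d/dt$, as one checks on $x,y,\dot y,H$. The second constant of motion thus gives $F\in K((\ep))$ with $DF=0$.

The derivatives with respect to $X,w_1,w_2$ give three independent vectors annihilated by $dH$. If $F$ were in $\C((\ep))$, then $dF$ would annihilate them too, and $dF\wedge dH=0$. So some coefficient of $F$ is not in $\C$. Subtracting the terms before the first such coefficient and dividing by a power of $\ep$, we may assume $F=F_0+O(\ep)$ with $F_0\notin\C$. This proves (a).

For (b), write $F_0=R(Q)$ with $R$ a nonconstant rational function. The formal implicit function theorem gives $\hat Q=Q+O(\ep)$ with $R(\hat Q)=F$, and then $D\hat Q=0$.

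For (c), suppose $\hat I-\hat Q=\ep^jG+O(\ep^{j+1})$ with $1\le j<s$. Then $D_0G=0$, so $G=R_j(Q)$ for a rational function $R_j$, and we replace $\hat Q$ by $\hat Q+\ep^jR_j(\hat Q)$. After finitely many steps $\hat I-\hat Q=\ep^sG+O(\ep^{s+1})$. Applying $D$ gives $g=D_0G$.
\end{proof}

\section{Non-Integrable Dimers: The Case $\la\ne0,1$}

\begin{proposition}\label{generic}
If $V$ has an axis with $\operatorname{Re}\la\le1$ and $\la\ne0,1$, then (\ref{mag}) is not integrable.
\end{proposition}

We shall show that integrability forces the straight-line motion to persist, order by order in $\ep$, and that this fails at the order where $b$ enters.

Use the variables $z=(\theta,\phi)=(\eta/X,\xi/P)$ and the derivation $\partial=X\,d/dX$. Then (\ref{red}) reads
\begin{equation}\label{slope}
\partial\theta=S\phi-\theta,\qquad
\partial\phi=\frac{X^N}{P^2}\,\phi-\frac{S\,XV^\ep_\eta}{P^2}-b\,\ep^{N-2}\frac XP .
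\end{equation}
Its linear part at $\ep=0$, which we write as $\partial z=Az$, is
\[
\partial\theta=\phi-\theta,\qquad \partial\phi=X^N(\phi-\la\theta)/P^2 .
\]
This is equivalent to (\ref{nve}), with $\phi/\theta=\partial\eta/\eta$.

Let $\rho=e^{i\pi/N}$, and define an automorphism $\sigma$ that fixes $\theta,\phi$ by
\[
\sigma X=\rho^2X,\qquad \sigma P=-P,\qquad \sigma\ep=\rho\ep .
\]
It commutes with $\partial$ and fixes $X^N$, $P^2$, $\ep^{-2}X$, $\ep^{2N}$ and $\ep^{N-2}X/P$. Therefore it preserves (\ref{slope}).

\begin{lemma}\label{irr}
Under the hypothesis of Proposition \ref{generic}, the differential Galois group of (\ref{nve}) over $\F$ is reductive. Moreover, no nonzero solution has $r=\partial\eta/\eta\in\F$ with $\sigma r=r$.
\end{lemma}

\begin{proof}
In the variable $Z=X^N$, Eq.~(\ref{nve}) is the Gauss hypergeometric equation with parameters $(h_1,h_2;c)$, where
\[
c=1-\frac1N,\qquad h_1+h_2=\frac12-\frac1N,\qquad h_1h_2=-\frac\la{2N}.
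\]
The Gauss equation is reducible exactly when one of $h_1,h_2,c-h_1,c-h_2$ is an integer \cite{iksy}. Since $c-h_1=h_2+\frac12$, this means that $2h_1$ or $2h_2$ is an integer $-l$. Then $\la=Nl(l+1)/2-l$, which equals $0$, equals $1$, or is at least $2$. All these values are excluded. So the Galois group over $\C(Z)$ acts irreducibly and is reductive. The group over $\F$ has finite index in it and is also reductive.

The fixed field of $\sigma$ in $\F$ is $\C(Z)$ for odd $N$, and $\C(Z,\sqrt{Z(1-Z)})$ for even $N$. Irreducibility excludes $r\in\C(Z)$. In the remaining case, continuation around $Z=0$ exchanges $r$ with its conjugate. The local monodromy then exchanges two distinct lines of solutions and has trace zero. But the exponents at $Z=0$ are $0$ and $1/N$, so the trace is $1+\rho^2\ne0$.
\end{proof}

\begin{lemma}\label{aff}
Under the same hypothesis, let $f\in\F^2$ satisfy $\sigma f=\chi f$ with $\chi\in\C^*$. Suppose that
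\begin{equation}\label{affine}
\partial w=Aw+f
\end{equation}
has a first integral in $\F(w_1,w_2)\setminus\C$. Then (\ref{affine}) has a unique solution $w\in\F^2$, and $\sigma w=\chi w$.
\end{lemma}

\begin{proof}
We use standard Picard--Vessiot theory \cite{ps}. Let $L$ be the Picard--Vessiot extension of $\F$ for (\ref{affine}). Its Galois group $\mathcal G$ acts faithfully by affine maps on the plane $\mathcal S$ of solutions in $L^2$. The translations in $\mathcal G$ form a normal algebraic subgroup. They therefore form a $\mathcal G$-stable linear subspace $T$ of the space of homogeneous solutions.

Evaluating the first integral on the general solution gives a nonconstant $\mathcal G$-invariant rational function on $\mathcal S$. Hence $\dim T\le1$.

The automorphism $\sigma$ changes (\ref{affine}) only by multiplying $f$ by a constant. By uniqueness of Picard--Vessiot extensions, it extends to a differential automorphism $\tilde\sigma$ of $L$. If $g\in\mathcal G$ is the translation by $\tau$, then $\tilde\sigma g\tilde\sigma^{-1}\in\mathcal G$ is the translation by $\chi^{-1}\tilde\sigma\tau$. So $T$ is also stable under $\tilde\sigma$. If $T$ were a line, spanned by $(\theta,\phi)$, then $\phi/\theta$ would be fixed by $\mathcal G$ and by $\tilde\sigma$. This contradicts Lemma \ref{irr}, so $T=0$.

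Thus $\mathcal G$ is isomorphic to its linear part, which is reductive. By complete reducibility, an affine action of a reductive group has a fixed point. This fixed point is a solution in $\F^2$.

The homogeneous solutions in $\F^2$ form a $\sigma$-stable space. If it were nonzero, it would contain an eigenvector of $\sigma$, again contradicting Lemma \ref{irr}. So $w$ is unique. Since $\chi^{-1}\sigma w$ is also a solution, it equals $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Suppose that the system is integrable. Let $z_*\in(\ep\F[\ep])^2$ be a $\sigma$-invariant solution of (\ref{slope}) modulo $\ep^m$. For $m=1$ we take $z_*=0$. The right side of (\ref{slope}) at $z_*$, minus $\partial z_*$, is $\ep^mf+O(\ep^{m+1})$, with $\sigma f=\rho^{-m}f$. The substitution $z=z_*+\ep^mw$ gives (\ref{affine}) at leading order. By Lemmas \ref{pert}(a) and \ref{aff}, this equation has a solution $w\in\F^2$ with $\sigma w=\rho^{-m}w$. Then $z_*+\ep^mw$ is a $\sigma$-invariant solution modulo $\ep^{m+1}$.

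Continue until $m=N-2$. Modulo $\ep^{N-2}$ the systems with $b$ and $-b$ coincide, so the same $z_*$ serves for both. Both are integrable, and their forcing terms $f$ differ by $2b\,(0,X/P)$. Subtracting the two solutions given by Lemma \ref{aff}, and returning to the variable $\eta$, we find $\eta\in\F$ with
\[
\eta''+\la X^{N-2}\eta=P .
\]
The lower terms of the potential have dropped out.

This $\eta$ has no pole on the affine curve, so it lies in $\C[X]\oplus P\,\C[X]$. The operator on the left preserves both summands. Hence we may take $\eta=P\,h(X)$, where $h$ is a nonzero polynomial with
\[
\frac2N(1-X^N)\,h_{XX}-3X^{N-1}h_X+(\la-N+1)X^{N-2}h=1 .
\]
If $h$ has degree $n$, the coefficient of $X^{n+N-2}$ gives
\[
\la=N-1+3n+\frac2N\,n(n-1)\ge2,
\]
which contradicts $\operatorname{Re}\la\le1$.
\end{proof}

\section{Translationally and Rotationally Invariant Dimers: The Case $\la=0,1$}

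\begin{proposition}\label{special}
Suppose that (\ref{mag}) is integrable and (\ref{norm}) holds. If $\la=0$, then $V$ depends only on $x$. If $\la=1$, then after a translation $V$ depends only on $x^2+y^2$.
\end{proposition}

We need two facts about derivatives. Write $\cl f$ for the class of $f$ in the complex vector space $\F/\F'$.

\begin{lemma}\label{coh}
The classes $\cl1,\cl X,\dots,\cl{X^{N-2}}$ are linearly independent, and
\begin{gather*}
\cl{X^{N-1}}=0,\qquad (N+2)\cl{X^N}=2\cl1,\\
2\cl{X^{-2}}=(2-N)\cl{X^{N-2}},\qquad 4\cl{X^{-3}}=(4-N)\cl{X^{N-3}} .
\end{gather*}
\end{lemma}

\begin{proof}
The relations are the cases $j=0,1,-1,-2$ of
\begin{equation}\label{exact}
(X^jP)'=\frac{2j}N\,X^{j-1}-\Big(1+\frac{2j}N\Big)X^{j+N-1}.
\end{equation}
If $G'$ is a nonzero polynomial in $X$, then $G$ has no pole on the affine curve, and $G\in\C+P\,\C[X]$. By (\ref{exact}), $G'$ then has degree at least $N-1$.
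\end{proof}

The second fact is classical and goes back to Liouville and Ostrowski.

\begin{lemma}\label{ost}
Let $\E$ be a differential field of characteristic zero with constants $C$. Adjoin an indeterminate $Y$ with $Y'=\Omega\in\E\setminus\E'$. Then $\E(Y)$ has no new constants. If a nonzero polynomial in $\E[Y]$ is a derivative in $\E(Y)$, its leading coefficient lies in $C\Omega+\E'$.
\end{lemma}

\begin{proof}
Let $G=G_nY^n+G_{n-1}Y^{n-1}+\cdots$ be a polynomial not in $C$. If $G_n\notin C$, the leading coefficient of $G'$ is $G_n'$. Otherwise it is $nG_n\Omega+G_{n-1}'$, which is nonzero. In particular, a monic irreducible polynomial does not divide its derivative. So a rational function with a pole in $Y$ has a derivative with a pole, and both claims reduce to the polynomial case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
Define
\[
\begin{array}{lll}
\la=0:&\quad I=\dot y+bx,&\quad W=V_y,\\[3pt]
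\la=1:&\quad I=x\dot y-y\dot x+\frac b2(x^2+y^2),&\quad W=xV_y-yV_x .
\end{array}
\]
In both cases $\dot I=-W$, and we must show that $W=0$. Write
\[
W=\sum c_{jn}\,x^{j-n}y^n,\qquad 0\le n\le j\le N-1+\la .
\]
We may assume that
\begin{equation}\label{centre}
c_{j0}=c_{j1}=0\qquad\text{for } j\ge N-1 .
\end{equation}
For $j=N-1+\la$ this follows from (\ref{norm}). When $\la=1$, replacing $V(x,y)$ by $V(x,y+y_0)$ adds $y_0$ to $c_{N-1,0}$. Replacing it by $V(x+x_0,y)$ adds $-x_0$ to $c_{N-1,1}$ and leaves $c_{N-1,0}$ unchanged. So a translation achieves (\ref{centre}).

Let $\nu\le N-2$ be the degree of $W(x,0)$, with $\nu=-\infty$ if this polynomial vanishes. Put
\[
m=\min\{N-2,\ 2(N-1+\la-\nu)\}\ge1 .
\]
Since $V_y(x,0)=x^{-\la}W(x,0)$, the pair $\eta_*=\xi_*=0$ solves (\ref{red}) modulo $\ep^m$. We use (\ref{blow}) with this choice. Let $b_0=b$ if $m=N-2$, and $b_0=0$ otherwise. Then $\hat I=\ep^{N+2\la-m}I$ equals $J+O(\ep)$, where
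\[
J=w_2+b_0X\quad(\la=0),\qquad J=Xw_2-Pw_1+\tfrac12b_0X^2\quad(\la=1).
\]
With $Y=w_1/X^\la$ we have $K=\F(J,Y)$ and
\begin{align}
D_0Y&=\Omega:=JX^{-2\la}-\frac{b_0X^{1-\la}}{1+\la},\label{DY}\\
D\hat I&=-S\sum c_{jn}\,\ep^{e_{jn}}X^{j-(1-\la)n}Y^n,\label{DI}
\end{align}
where
\[
e_{jn}=2(N-1+\la-j)+m(n-1).
\]
By (\ref{centre}) and the choice of $m$, every term present in (\ref{DI}) has $e_{jn}>0$, except possibly the term $(j,n)=(\nu,0)$.

\medskip\noindent\emph{Step 1: the case $e_{\nu0}=0$ is impossible.}
In this case $N/2+\la\le\nu\le N-2$ and $D_0J=-cX^\nu$, with $c=c_{\nu0}\ne0$. By Lemmas \ref{coh} and \ref{ost}, the constants of $\F(J)$ are $\C$. By Lemmas \ref{pert}(a) and \ref{ost}, $\Omega$ must then be a derivative in $\F(J)$. Its leading coefficient in $J$ is $X^{-2\la}$, so $\cl{X^{-2\la}}$ is a multiple of $\cl{X^\nu}$. Lemma \ref{coh} allows this only if $\la=1$ and $\nu=N-2$. Then $m=4$ and $N\ge6$.

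Put $\kappa=cN/(N-2)$ and $\mu=2\kappa/N$, and define
\[
\tilde J=J-\frac{\kappa P}X,\qquad Q=Y+\frac\kappa{2X^2}-\frac{\tilde J^2}{2\mu}.
\]
Then $K=\F(\tilde J,Q)$. From (\ref{exact}) and (\ref{DY}),
\[
D_0\tilde J=\mu X^{-2},\qquad D_0Q=-b_0/2 .
\]
The classes $\cl1$ and $\cl{X^{-2}}$ are independent, so by Lemma \ref{ost} the element $1$ is not a derivative in $\F(\tilde J)$.

If $N=6$, then $b_0=b\ne0$. By Lemma \ref{ost} the constants of $D_0$ are $\C$, contrary to Lemma \ref{pert}(a).

If $N>6$, then $b_0=0$ and the constants of $D_0$ are $\C(Q)$. Let $D^-$ be the derivation belonging to $-b$. By (\ref{red}),
\[
D-D^-=-2b\,\ep^{N-6}P\,\frac{\partial}{\partial w_2}.
\]
Lemma \ref{pert}(b), applied to $D^-$, gives $\hat Q=Q+O(\ep)$ with $D^-\hat Q=0$. Hence
\[
D\hat Q=\frac{2b}\mu\,\ep^{N-6}XP\tilde J+O(\ep^{N-5}).
\]
By Lemma \ref{pert}(c), $XP\tilde J\in D_0K$. But $XP\tilde J=D_0(X^2\tilde J/2)-\mu/2$, so $1\in D_0K$. Specializing the constant $Q$ to a generic complex number makes $1$ a derivative in $\F(\tilde J)$, a contradiction.

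\medskip\noindent\emph{Step 2: $W=0$ unless $\la=1$ and $N=4$.}
By Step 1, we have $m=N-2$, $b_0=b$ and $D_0J=0$. The classes $\cl{X^{-2\la}}$ and $\cl{X^{1-\la}}$ are independent, and $b\ne0$. So, as $J$ runs through $\C$, the classes $\cl\Omega$ are nonzero and span pairwise distinct lines. In particular $\Omega$ is not a derivative in $\F(J)$, and the constants of $D_0$ are $\C(J)$.

Suppose $W\ne0$. Let $s\ge1$ be the least exponent $e_{jn}$ present in (\ref{DI}), and put
\[
g=\sum_{e_{jn}=s}c_{jn}X^{j-(1-\la)n}Y^n=\sum_ng_nY^n .
\]
Each nonzero $g_n$ is a single monomial in $X$. By Lemma \ref{pert}(c), $g\in D_0K$. Therefore $g$ is a derivative in $\F(Y)$ for all but finitely many complex values of $J$.

Let $g_nY^n$ be the leading term of $g$, coming from $c_{jn}$. By Lemma \ref{ost}, $\cl{g_n}$ lies on infinitely many distinct lines $\C\cl\Omega$, so it vanishes. For $\la=0$ this is impossible by Lemma \ref{coh}, since $0\le j-n\le N-2$. For $\la=1$ it forces
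\begin{equation}\label{top}
j=N-1,\qquad n\ge2,
\end{equation}
where the inequality comes from (\ref{centre}).

In this case divide $g$ by $c_{N-1,n}$, so that $g_n=X^{N-1}$. Since $D_0(J/X+bX/2)=-P\Omega$, we have
\[
X^{N-1}Y^n+D_0\Big[PY^n+n\Big(\frac JX+\frac{bX}2\Big)Y^{n-1}\Big]
=n(n-1)\Big(\frac{J^2}{X^3}-\frac{b^2X}4\Big)Y^{n-2}.
\]
We may therefore replace the leading term of $g$ by the right side. The coefficient $g_{n-1}$ is a multiple of $X^{N-1-m/2}$, and is absent if $m$ is odd. If it were nonzero, its class would be nonzero, and the preceding argument would exclude it. So $g_{n-1}=0$. Applying Lemma \ref{ost} once more gives, for all but finitely many $J$,
\[
\Big[\cl{g_{n-2}}+n(n-1)\Big(J^2\cl{X^{-3}}-\frac{b^2}4\cl X\Big)\Big]\wedge
\Big[J\cl{X^{-2}}-\frac b2\cl1\Big]=0 .
\]
The coefficient of $J^3$ yields $\cl{X^{-3}}\wedge\cl{X^{-2}}=0$. By Lemma \ref{coh}, this happens only for $N=4$.

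\medskip\noindent\emph{Step 3: the case $\la=1$, $N=4$.}
Here $e_{jn}=6-2(j-n)$, so $g$ collects the terms of $W$ with the highest power of $x$. By (\ref{top}), either $W=0$, or the one among these terms with the highest power of $y$ is a multiple of $xy^2$ or of $y^3$. In every case $c_{20}=0$, and the quartic part of $W$ is a multiple of $y^4$. That part is the angular derivative of $V_4$, so it has zero mean on the unit circle and must vanish.

Thus $V_4=(x^2+y^2)^2/4$. Every direction is now an axis with $\la=1$. So for every direction, the translation that achieves (\ref{centre}) must also give $c_{20}=0$.

Return to $u,v$, in which $V_4=u^2v^2$ and $W=i(uV_u-vV_v)$. Choose the origin so that $V_3$ has no mixed terms:
\[
V=u^2v^2+\alpha_+u^3+\alpha_-v^3+\beta_+u^2+\beta_-v^2+\beta_0uv+V_1+V_0 .
\]
Take the axis $(u,v)\propto(\zeta,\zeta^{-1})$, and put $A_\pm=\alpha_\pm\zeta^{\pm3}$. For $V(u+u_0,v+v_0)$, the conditions $c_{30}=c_{31}=0$ read
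\[
2v_0\zeta-2u_0\zeta^{-1}+3A_+-3A_-=0,\qquad 2v_0\zeta+2u_0\zeta^{-1}+9A_++9A_-=0 .
\]
Hence $v_0\zeta=-3A_+-\frac32A_-$ and $u_0\zeta^{-1}=-\frac32A_+-3A_-$. The condition $c_{20}=0$ is
\[
(v_0^2+3\alpha_+u_0+\beta_+)\zeta^2-(u_0^2+3\alpha_-v_0+\beta_-)\zeta^{-2}=0,
\]
which becomes
\[
\tfrac94\big(\alpha_+^2\zeta^6-\alpha_-^2\zeta^{-6}\big)+\beta_+\zeta^2-\beta_-\zeta^{-2}=0 .
\]
This holds for all $\zeta\ne0$, so $\alpha_\pm=\beta_\pm=0$ and $u_0=v_0=0$. Then $W$ has degree at most one. By (\ref{top}), a nonzero $W$ must contain a cubic term, so $W=0$.
\end{proof}

In summary, Lemma \ref{axis} provides an axis with $\operatorname{Re}\la\le1$. For an integrable dimer, Proposition \ref{generic} forces $\la=0$ or $\la=1$, and Proposition \ref{special} then gives one of the forms (\ref{forms}). This completes the proof of Theorem \ref{main}.

\section{Integrable Dimers Outside the Classification}

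Two examples show the role of the hypotheses in Theorem \ref{main}.

The first shows that the potential must be assumed balanced; see \cite{sm} for exceptional integrable potentials in a rotating frame. Let $\gamma$ be real and $V=uv+v^N$, so that
\[
\ddot v+\gamma\dot v+v=0,\qquad \ddot u-\gamma\dot u+u=-Nv^{N-1}.
\]
On forms of degree $N-1$ in $(v,\dot v)$, the eigenvalues of $d/dt$ have real parts with the sign of $-\gamma$. The roots of $s^2-\gamma s+1$ have real parts of the opposite sign. Hence there is such a form $h$ with $\ddot h-\gamma\dot h+h=-Nv^{N-1}$. With $\tilde u=u-h$, the polynomial $\tilde u\dot v-v\dot{\tilde u}+\gamma\tilde uv$ is a second constant of motion, although $V$ is not of the form (\ref{forms}).

The second shows that rational constants cannot be replaced by entire ones in Theorem \ref{main} or Corollary \ref{real}. Take $V=x^3+y$ in (\ref{mag}). Then $I=\dot y+bx$ satisfies $\dot I=-1$, and
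\[
\frac{d^2x}{dI^2}=-3x^2-b^2x+bI .
\]
Up to affine changes of $x$ and $I$, this is the first Painlev\'e equation. Its Stokes multipliers \cite{fikn} are nonconstant entire functions of $(I,x,\dot x)$ that are constant along solutions. They are independent of $H$, since they do not involve $y$.

\section{Conclusion}

We have classified the rationally integrable $PT$-symmetric Hamiltonian oscillator dimers with constant nonzero gain and loss and a polynomial potential of degree at least three. The rotationally invariant models of Khare and Saxena, up to a shift of origin, and the two translationally invariant families make up the whole list. Every other such dimer has no second rational constant of any order, however weak the gain and loss. This includes those that are integrable at $\gamma=0$. The same dichotomy holds for real polynomial potentials in a uniform magnetic field or a rotating frame.

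Several questions remain. Which unbalanced potentials are integrable? Can a $PT$-symmetric dimer outside Corollary \ref{pt} have a transcendental meromorphic constant, as in the Painlev\'e example? What happens when the gain-loss coefficient depends on the amplitudes, or when there are more than two sites? The high energy expansion can also be set up for such systems, and it may be a useful starting point.

\end{document}
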